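\documentclass[11pt,leqno]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rank}

\title{Regularity of laws via changes of variables -- Ackermann lower bounds for decompositions of Gaussian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

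\begin{document}
\maketitle

\begin{abstract}
A polynomial in independent Gaussian variables can have a singular law. By a structure theorem of Kane, every polynomial of degree $d$ is nevertheless, up to an error $\eps^{N}$, a function of $m$ polynomials whose joint law behaves at scale $\eps$ as if it had a density bounded by $\eps^{-c}$. Here $m$ does not depend on the number of variables. Kane's argument gives a bound of Ackermann type for $m$, and he conjectured that a polynomial in $dN/c$ suffices.

We disprove this conjecture and show that Ackermann growth is unavoidable. The optimal $m$ is at most linear in $N/c$ in degree two. In degree three it is at least a tower of twos whose height is proportional to $N/c$, and our lower bound climbs one level of the Ackermann hierarchy with each further degree.

The obstruction is not tied to polynomial changes of variables. We exhibit a form of degree $d$, in a number of variables Ackermannian in $d$, that is not a measurable function of any smooth vector of smaller dimension having a bounded density. The same construction gives Ackermann lower bounds for the small subalgebras of Ananyan and Hochster, and for the regularization of forms over finite fields.
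\end{abstract}

\section*{Introduction}

\subsection*{Main contributions}

\subsubsection*{Reducing a polynomial to a vector with a regular law}

Let $G$ be a standard Gaussian vector in $\R^{n}$, and write $\|p\| = \mathbf{E}[p(G)^{2}]^{1/2}$. If $p$ has degree $d$, the Carbery--Wright inequality \cite{CW} bounds $\mathbf{P}[\,|p(G)| \le \eps\|p\|\,]$ by $O(d\eps^{1/d})$. The example $p = x_{1}^{d}$ shows that the exponent is optimal.

Herry, Malicet and Poly \cite{HMP1} prove that quadratic forms do much better when they are far from having low rank. Their laws are smooth, also for a large class of non-Gaussian entries when the influences are small. If a Gaussian quadratic form is close to low rank, one can split off a few eigendirections and treat what remains. Thus it is approximately a function of a short vector with a regular law. Kane \cite{Kane} extended this description to all degrees, in the following sense.

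\begin{definition*}
A \emph{decomposition of size $m$} of a polynomial $p$ of degree at most $d$ is an identity $p = h(q_{1},\dots,q_{m})$. Here the $q_{i}$ are polynomials of degree at most $d$, and $h$ is a polynomial whose monomials $y^{\beta}$ satisfy $\sum_{i}\beta_{i}\deg q_{i} \le d$. The decomposition is \emph{$(\eps,K)$-diffuse} if $\|q_{i}\| \le 1$ for all $i$ and
\[
\mathbf{P}\bigl[\,|q_{i}(G)-a_{i}| \le \eps \text{ for all } i\,\bigr] \le K\eps^{m}, \qquad a \in \R^{m}.
\]
\end{definition*}

The condition $\deg q_{i} \le d$ is implicit in \cite{Kane}, since a polynomial of larger degree cannot occur in $h$.

Let $M(d,N,c)$ be the least integer $M$ for which there are $C,\eps_{0}>0$ with the following property. For all $\eps<\eps_{0}$, all $n$, and all $p$ of degree at most $d$ on $\R^{n}$, some polynomial within distance $C\eps^{N}\|p\|$ of $p$ has an $(\eps,\eps^{-c})$-diffuse decomposition of size at most $M$.

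The structure theorem \cite[Thm.~1]{Kane} states that $M(d,N,c)$ is finite. In the remark that follows it, Kane indicates that his proof gives the bound $\mathrm{Ack}(d+O(1),N/c)$, where $\mathrm{Ack}$ is the Ackermann function. He conjectures that a polynomial in $dN/c$ is enough.

To state our result, define the Ackermann hierarchy by
\[
A_{1}(t) = 2t, \qquad A_{k+1}(t) = \underbrace{A_{k}\circ\dots\circ A_{k}}_{t \text{ times}}(1).
\]
Thus $A_{2}(t)=2^{t}$, the number $A_{3}(t)$ is a tower of $t$ twos, and $\mathrm{Ack}(k+1,t)=A_{k}(t+3)-3$.

\begin{theoremintro}[Theorem \ref{th:diffuse} and Proposition \ref{pr:quadratic}]\label{th:A}
Let $0<c<1/2$ and $N>0$. Then $M(2,N,c) \le 8N/c+6$. On the other hand, for $d \ge 3$ and $N \ge 9d^{3}c$,
\[
M(d,N,c) \ge A_{d}\Bigl(\Bigl\lfloor \frac{N}{3d^{3}c}\Bigr\rfloor-2\Bigr).
\]
\end{theoremintro}

So the conjecture fails already for cubic polynomials, where a tower of height $\lfloor N/(81c)\rfloor-2$ is needed. In every degree $d\ge3$, the lower bound matches the upper bound indicated by Kane, up to a bounded shift of the level and the factor $3d^{3}$ in the argument. We do not reprove that upper bound.

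\begin{corollary*}
No primitive recursive function of $d$, $N$ and $1/c$ bounds $M(d,N,c)$.
\end{corollary*}

\begin{proof}
Take $N=1$ and $1/c=3d^{3}(d+2)$. Then $M(d,N,c)\ge A_{d}(d)$, which eventually exceeds every primitive recursive function of $d$.
\end{proof}

\subsubsection*{Arbitrary smooth changes of variables}

One could hope to do better by dropping the constraint on the degrees, or by allowing non-polynomial $q_{i}$. For exact representations we show that Ackermann growth persists.

\begin{theoremintro}[Theorem \ref{th:smooth}]\label{th:B}
For every $d\ge 8$ there is an explicit form $F$ of degree $d$, in $n\ge A_{d-6}(d)$ variables, with the following property. If $Q\colon\R^{n}\to\R^{m}$ is smooth, $Q(G)$ has a bounded density, and $F(G)=h(Q(G))$ almost surely for some Borel function $h$, then $m\ge n$.
\end{theoremintro}

For this form, no regular vector does better than $G$ itself. The statement covers every smooth vector whose density is shown to be bounded by Malliavin's criterion. In degree nine, $n$ already exceeds a tower of nine twos.

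\subsubsection*{Small subalgebras and finite fields}

Kane's theorem has two well-known algebraic counterparts. Ananyan and Hochster \cite{AH1}, in their proof of Stillman's conjecture, show that $J$ forms of degree at most $d$ lie in a subalgebra generated by a regular sequence of forms whose length is bounded in terms of $J$ and $d$. Over finite fields, the regularity lemma of Green and Tao \cite{GT} and of Kaufman and Lovett \cite{KL} expresses polynomials through a bounded number of almost equidistributed ones.

\begin{theoremintro}[Theorem \ref{th:algebra}]\label{th:C}
Let $\K$ be a field, $d\ge2$ and $J\ge3$. There are one linear form and $J$ forms of degree $d$ over $\K$ with the following property. Suppose that they belong to $\K[Q_{1},\dots,Q_{m}]$, where the $Q_{i}$ are forms of positive degree. Suppose also that either
\begin{enumerate}
\item[(i)] $Q_{1},\dots,Q_{m}$ is a regular sequence; or
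\item[(ii)] $\K$ is finite, $|\K|>d$, and the map $(Q_{1},\dots,Q_{m})$ is onto $\K^{m}$.
\end{enumerate}
Then $m\ge A_{d}(J-2)$.
\end{theoremintro}

This concerns the size of the subalgebra. It gives no lower bound on projective dimension.

\subsection*{Motivations and related works}

\subsubsection*{Regularity of the law of a polynomial}

The method of \cite{HMP1} deduces regularity from the spectrum of a Hessian. The companion paper \cite{HMP2} uses it to upgrade normal convergence on a Wiener chaos to smooth convergence of the densities. Both results concern polynomials that are far from degenerate. For a general polynomial, the natural strategy is to remove degenerate pieces until only regular ones remain. Theorems \ref{th:A} and \ref{th:B} measure the cost of this strategy. They show that the quadratic case, in which it is cheap, is exceptional.

\subsubsection*{Structure theorems on Gaussian space}

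Kane \cite{Kane} applies diffuse decompositions to the invariance principle, to noise sensitivity and to pseudorandom generators. A stronger decomposition is used for robust learning in \cite{DKKLZ}. Theorem \ref{th:A} shows that the constants obtained by this route cannot be made reasonable through a better proof of the same structure theorem.

The decompositions of De and Servedio \cite{DS}, of Herry, Malicet and Poly \cite{HMP3}, and of Jones \cite{Jones} ask instead that the inner polynomials be close to Gaussian in a weak sense. Our lower bounds do not address that different requirement.

\subsubsection*{Lower bounds for regularity lemmas}

Gowers \cite{Gowers} proved that towers are needed in Szemer\'edi's regularity lemma. Moshkovitz and Shapira \cite{MS} proved that the Ackermann hierarchy is needed for hypergraphs. Theorems \ref{th:A}--\ref{th:C} are analogues for polynomials, with an unrelated construction. We are not aware of an earlier superpolynomial lower bound for $M(d,N,c)$, or of a lower bound of Ackermann type in Theorem \ref{th:C}.

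For quadrics, Theorem \ref{th:C} shows that the exponential growth of the upper bound in \cite{AH2} is necessary. Lampert and Ziegler \cite{LZ} obtain polynomial bounds for a relative regularization, in which the given polynomials need only lie in the \emph{ideal} of the new ones. Theorem \ref{th:C} shows that such bounds are impossible for subalgebras.

\subsection*{Outline of the proof and of our construction}

\subsubsection*{A regular vector must resolve coefficients}

Suppose that a regular vector contains the coordinates $x_{1},\dots,x_{t}$, and that $\sum_{a}x_{a}f_{a}$ is a function of this vector. On the subspace $x_{1}=\dots=x_{t}=0$, the other components still satisfy no relation. It follows that each $f_{a}$ is a function of the vector on that subspace. In algebra, this is the usual division property of faithfully flat extensions.

\subsubsection*{Iterating the division}

So $t$ known coordinates and one form of degree $k$ produce $t$ forms of degree $k-1$. We process them one after the other, and let each use all the coordinates revealed by its predecessors. This is the Ackermann recursion. Our monomials form a long lexicographically decreasing sequence. Such sequences are the classical source of Ackermann bounds for Dickson's lemma and for chains of ideals \cite{McAloon,MorenoSocias}.

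\subsubsection*{Preventing the errors from accumulating}

For a diffuse decomposition, each division loses a factor $\eps^{-O_{d}(c)}$, and the number of divisions is Ackermannian. The main analytic point is a self-improvement in the spirit of Hensel's lemma (Lemma \ref{le:improve}). Once all the variables of a form are roughly known, they are known almost as accurately as the form itself. The total loss then depends only on the depth of the recursion, which is $d$.

\tableofcontents

\section{Reminders and notations}

\subsection{Polynomials}

A \emph{form} is a homogeneous polynomial. For a polynomial $f$ on a Euclidean space, $\|f\|$ is its $L^{2}$ norm under the standard Gaussian measure, and $\dist$ is the associated distance. This norm is equivalent to the largest coefficient in any orthonormal coordinates, and to the supremum on the unit ball. The constants depend only on the dimension and the degree.

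We write $\partial_{v}$ for the derivative in the direction $v$, and $\partial_{a}$ for $\partial/\partial x_{a}$. For a monomial $\mu$, we write $\deg_{i}\mu$ for its total degree in $x_{1},\dots,x_{i}$.

\subsection{Two volume estimates}

Let $H$ be a non-zero polynomial of degree at most $e\ge1$ on $\R^{r}$, and let $R>0$. There is $C=C(r,e,R)$ such that, for $\delta>0$ and $0<\eps<1$,
\begin{align}
&\vol\{|y|\le R : |H(y)|\le\delta\|H\|\}\le C\delta^{1/e}, \label{eq:CW}\\
&\vol\{|y|\le R : y \text{ is within distance $\eps$ of } H^{-1}(0)\}\le C\eps. \label{eq:tube}
\end{align}
The first estimate follows from \cite[Thm.~8]{CW}. The second is Wongkew's bound on tubes around real algebraic sets \cite{Wongkew}.

\section{A family of rigid forms}

\subsection{Construction}

We build forms by a procedure that \emph{creates} variables. A new variable always receives the smallest unused index.

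\begin{definition}\label{def:Phi}
Let $k\ge1$, and let $I$ be a finite set of existing variables, called the \emph{inputs}. The form $\Phi_{k}(I)$, of degree $k$, is built as follows.
\begin{itemize}
\item If $k=1$ or $I=\emptyset$, create a variable $y$ and set $\Phi_{k}(I)=y^{k}$.
\item Otherwise, write $I=\{x_{a_{1}},\dots,x_{a_{t}}\}$ with $a_{1}>\dots>a_{t}$. Build successively $f_{s}=\Phi_{k-1}(I_{s})$ for $s=1,\dots,t$, where $I_{s}$ is the set of variables created while building $f_{1},\dots,f_{s-1}$. Set
\[
\Phi_{k}(I)=\sum_{s=1}^{t}x_{a_{s}}f_{s}.
\]
\end{itemize}
The $f_{s}$ are the \emph{children} of $\Phi_{k}(I)$. They do not involve the variables of $I$. Any sequence $f_{1},\dots,f_{t}$ built in this way is called a \emph{chain} of degree $k-1$ and length $t$.
\end{definition}

\begin{example*}
A chain of degree three starts with
\begin{align*}
&x_{1}^{3},\qquad x_{1}x_{2}^{2},\qquad x_{2}x_{3}^{2}+x_{1}x_{3}x_{4},\\
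&x_{4}x_{5}^{2}+x_{3}x_{5}x_{6}+x_{2}(x_{6}x_{7}+x_{5}x_{8})+x_{1}(x_{8}x_{9}+x_{7}x_{10}+x_{6}x_{11}+x_{5}x_{12}).
\end{align*}
The fifth form involves $2060$ variables, and the sixth $2060+2^{2059}$.
\end{example*}

\subsection{Counting the variables}

Let $\nu_{k}(t)$ be the number of variables created by $\Phi_{k}(I)$ when $|I|=t$. A chain of degree $k$ and length $t\ge1$ creates $\nu_{k+1}(t)$ variables.

\begin{lemma}\label{le:count}
For $k\ge3$ and $t\ge1$, we have $\nu_{k}(1)=1$, $\nu_{k}(2)=2$, $\nu_{k}(4)=4(k-1)$, and
\[
\nu_{k}(t+2)\ge A_{k-1}(t)+2.
\]
\end{lemma}

\begin{proof}
By construction $\nu_{1}\equiv1$. For $k\ge2$ we have $\nu_{k}(0)=\nu_{k}(1)=1$ and
\[
\nu_{k}(t+1)=\nu_{k}(t)+\nu_{k-1}(\nu_{k}(t)),\qquad t\ge1.
\]
Hence $\nu_{2}(t)=t$ and $\nu_{3}(t)=2^{t-1}$ for $t\ge1$. For $k\ge3$ we get $\nu_{k}(2)=2$, $\nu_{k}(3)=4$ and $\nu_{k}(4)=4+\nu_{k-1}(4)$. This gives the equalities. It also gives the inequality when $k=3$, and when $t=1$ because $A_{k-1}(1)=2$. For $k\ge4$, induction on $k$ and then on $t$ yields
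\[
\nu_{k}(t+3)\ge\nu_{k-1}(\nu_{k}(t+2))\ge A_{k-2}(A_{k-1}(t))+2=A_{k-1}(t+1)+2. \qedhere
\]
\end{proof}

\subsection{Two structural properties}

\begin{lemma}\label{le:concise}
Let $f=\Phi_{k}(I)$. There is $c_{f}>0$ such that $\|\partial_{v}f\|\ge c_{f}|v_{a}|$ for every vector $v$ and every variable $x_{a}$ occurring in $f$.
\end{lemma}

\begin{proof}
By linear algebra, it suffices to show that $\partial_{v}f=0$ forces $v_{a}=0$ for these variables. This is clear for $f=y^{k}$. Otherwise
\[
\partial_{v}f=\sum_{s}v_{a_{s}}f_{s}+\sum_{s}x_{a_{s}}\partial_{v}f_{s}.
\]
The children do not involve the inputs, so $\partial_{v}f_{s}=0$ for every $s$, and $\sum_{s}v_{a_{s}}f_{s}=0$. Induction on $k$ deals with the variables of the children. Each child contains a variable absent from the previous ones, so the children are linearly independent. Hence $v_{a_{s}}=0$ for every $s$.
\end{proof}

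\begin{lemma}\label{le:order}
The form $\Phi_{k}(I)$ is a sum of monomials $\mu_{j}$, one for each created variable $x_{j}$, and $j$ is the largest index occurring in $\mu_{j}$. If $j<l$, then $\deg_{i}\mu_{l}>\deg_{i}\mu_{j}$ for some $i<j$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case of $y^{k}$ being trivial. If $x_{j}$ is created by $f_{s}$, then $\mu_{j}$ is $x_{a_{s}}$ times a monomial of $f_{s}$. All the indices in $f_{s}$ exceed those of the inputs.

If $x_{l}$ is created by the same child, the induction hypothesis applies. If it is created by $f_{s'}$ with $s'>s$, take $i=a_{s'}<a_{s}$. Then $\deg_{i}\mu_{l}=1$ and $\deg_{i}\mu_{j}=0$.
\end{proof}

\section{Lower bounds for regular representations}

The two subsections below are independent of each other.

\subsection{Smooth vectors with a bounded density}

Let $d\ge8$. Create a variable $x_{1}$, and then set
\begin{equation}\label{eq:F}
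F=\sum_{l=1}^{5}x_{1}^{l}\,\Phi_{d-l}(I_{l}),
\end{equation}
where $I_{l}$ is the set of variables created by the previous summands, so that $x_{1}\notin I_{l}$. By Lemma \ref{le:count}, the sets $I_{1},\dots,I_{5}$ have sizes $0,1,2,4,4(d-4)$. The number $n$ of variables of $F$ therefore satisfies
\[
n\ge\nu_{d-5}(4d-16)\ge A_{d-6}(4d-18)\ge A_{d-6}(d).
\]
We allow additional Gaussian variables.

\begin{theorem}\label{th:smooth}
Let $n'\ge n$, let $G$ be a standard Gaussian vector in $\R^{n'}$, and let $Q\colon\R^{n'}\to\R^{m}$ be $C^{\infty}$. If $Q(G)$ has a bounded density and $F(G)=h(Q(G))$ almost surely for some Borel function $h$, then $m\ge n$.
\end{theorem}

We write $\Sigma_{j}=\{x\in\R^{n'}:x_{1}=\dots=x_{j}=0\}$, with $\Sigma_{0}=\R^{n'}$.

\subsubsection{Vector fields that preserve $F$}

\begin{lemma}\label{le:rigid}
Let $1\le j\le n$, and let $\xi$ be a smooth vector field on an open cube centred at a point of $\Sigma_{j}$. If $\xi F=0$ and $\xi$ is tangent to $\Sigma_{1},\dots,\Sigma_{j-1}$, then $\xi$ is tangent to $\Sigma_{j}$.
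\end{lemma}

\begin{proof}
For a monomial $x^{\alpha}$ in $x_{1},\dots,x_{j-1}$, consider the ideal of smooth functions on the cube
\[
\mathfrak{a}=\sum_{1\le i<j}(x_{1},\dots,x_{i})^{1+\deg_{i}x^{\alpha}}.
\]
We first find $\alpha$, an integer $e\ge1$, and a polynomial $g$ not identically zero on $\Sigma_{j}$, such that
\begin{equation}\label{eq:leading}
F\equiv x^{\alpha}x_{j}^{e}g \pmod{\mathfrak{a}}.
\end{equation}
For $j=1$, take $x^{\alpha}=1$, $e=1$ and $g=F/x_{1}$. For $j\ge2$, take $g=1$, and let $x^{\alpha}x_{j}^{e}$ be the monomial of $F$ whose largest index is $j$. Every other monomial of $F$ belongs to $\mathfrak{a}$:
\begin{itemize}
\item if its largest index is smaller than $j$, use $i=j-1$, since its degree is $d>d-e$;
\item if it lies in a later summand of \eqref{eq:F}, use $i=1$;
\item if it comes later in the same summand, use Lemma \ref{le:order}.
\end{itemize}

Tangency means that $\xi x_{i}\in(x_{1},\dots,x_{i})$ for $i<j$. Hence $\xi\mathfrak{a}\subset\mathfrak{a}$. Replacing a factor $x_{i}$ of $x^{\alpha}$ by $x_{i'}$ with $i'<i$ raises $\deg_{i'}$, so $\xi x^{\alpha}\equiv\varphi x^{\alpha}$ modulo $\mathfrak{a}$ for some smooth $\varphi$. Applying $\xi$ to \eqref{eq:leading} gives
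\[
x^{\alpha}x_{j}^{e-1}\bigl(e\,g\,\xi x_{j}+x_{j}(\varphi g+\xi g)\bigr)\in\mathfrak{a}.
\]
No monomial generator of $\mathfrak{a}$ divides $x^{\alpha}$. Thus $\partial^{\alpha}$ maps $\mathfrak{a}$ to functions vanishing on $\Sigma_{j-1}$. Applying $\partial^{\alpha}$, we see that $x_{j}^{e-1}$ times the bracket vanishes on $\Sigma_{j-1}$. By continuity, so does the bracket. On $\Sigma_{j}$ this reads $g\,\xi x_{j}=0$. Since $g\ne0$ on a dense subset of $\Sigma_{j}$, we obtain $\xi x_{j}=0$ on $\Sigma_{j}$.
\end{proof}

\subsubsection{The rank drops along the flag}

\begin{proof}[Proof of Theorem \ref{th:smooth}]
We show by induction on $j\le n$ that
\begin{equation}\label{eq:rank}
\rk\bigl(DQ(x)|_{\Sigma_{j}}\bigr)\le m-j,\qquad x\in\Sigma_{j}.
\end{equation}
The case $j=n$ gives the theorem, and the case $j=0$ is trivial. Put $s=j-1$. Assume \eqref{eq:rank} up to $s$, and suppose that it fails for $j$ at $x^{\circ}\in\Sigma_{j}$. Then, near $x^{\circ}$, the restrictions of $Q$ to $\Sigma_{s}$ and to $\Sigma_{j}$ both have constant rank $m-s$.

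\smallskip\noindent\emph{Step 1: $Q$ is a submersion at points of $\Sigma_{j}$ arbitrarily close to $x^{\circ}$.}
This is clear if $s=0$. Otherwise write $x=(y,w)$ with $y\in\R^{s}$ and $w\in\Sigma_{s}$. By the constant rank theorem, there are a small product neighbourhood $U=U_{1}\times U_{2}$ of $x^{\circ}$, and a submersion $\psi$ from a neighbourhood of the closure of $Q(U)$ to $\R^{s}$, such that $\psi(Q(0,w))=0$ for $w\in U_{2}$. Thus
\[
\psi(Q(y,w))=E(w)y+O(|y|^{2}),
\]
where $E(w)$ is a smooth $s\times s$ matrix. Moreover $DQ(0,w)$ is onto if and only if $\det E(w)\ne0$.

Since the density of $Q(G)$ is bounded, the set $\{x\in U:|\psi(Q(x))|<\delta\}$ has volume $O(\delta^{s})$. Substitute $y=\delta y'$ and let $\delta\to0$. Fatou's lemma gives
\[
\int_{U_{2}}\vol\{y'\in\R^{s}:|E(w)y'|<1\}\,dw<\infty,
\qquad\text{that is,}\qquad
\int_{U_{2}}\frac{dw}{|\det E(w)|}<\infty.
\]
If $\det E$ vanished on $\Sigma_{j}$ near $x^{\circ}$, it would be $O(|x_{j}|)$ there, and the integral would diverge. This proves the claim.

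\smallskip\noindent\emph{Step 2: a contradiction.}
Let $x^{*}\in\Sigma_{j}$ be such a point. Near $x^{*}$, the kernel $\mathcal{K}$ of $DQ$ is a smooth bundle of rank $n'-m$. In local coordinates that include $Q$, Fubini's theorem and the continuity of $F$ show that $F$ depends on $Q$ alone. Hence $\xi F=0$ for every section $\xi$ of $\mathcal{K}$.

For $i\le s$ and $x\in\Sigma_{i}$ near $x^{*}$, \eqref{eq:rank} gives
\[
\dim(\mathcal{K}(x)\cap\Sigma_{i})\ge(n'-i)-(m-i)=n'-m.
\]
So every section of $\mathcal{K}$ is tangent to $\Sigma_{1},\dots,\Sigma_{s}$. By Lemma \ref{le:rigid}, $\mathcal{K}(x^{*})\subset\Sigma_{j}$. But then $DQ(x^{*})|_{\Sigma_{j}}$ has rank $m-j$, whereas it has rank $m-s$.
\end{proof}

\subsection{Diffuse decompositions}

\begin{theorem}\label{th:diffuse}
Let $d\ge3$, $0<c<1/2$, $J\ge1$ and $N\ge3d^{3}cJ$. Let $p_{0},\dots,p_{J-1}$ be a chain of degree $d$, in $n=\nu_{d+1}(J)$ variables, and set
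\[
p=\sum_{j=0}^{J-1}\lambda^{j}p_{j},\qquad\lambda=\eps^{3d^{3}c}.
\]
For every $C>0$ and all sufficiently small $\eps$, no polynomial within distance $C\eps^{N}$ of $p$ has an $(\eps,\eps^{-c})$-diffuse decomposition of size less than $n$.
\end{theorem}

Since $\|p\|$ stays bounded as $\eps\to0$, the lower bound of Theorem \ref{th:A} follows from this and Lemma \ref{le:count}.

We argue by contradiction. Along a sequence $\eps\to0$, suppose that $\tilde p=h(q_{1},\dots,q_{m})$ is such a decomposition, with $m<n$ and $\|p-\tilde p\|=O(\eps^{N})$. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ may depend on anything except $\eps$. They may deteriorate at each step, because the number of steps does not depend on $\eps$. We set
\[
B=\eps^{-cd^{2}},\qquad\text{so that}\qquad\lambda=B^{-3d}\quad\text{and}\quad\eps^{N}\le\lambda^{J}.
\]

\subsubsection{Conditioning on the linear components}

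The following notion records what we use about the decomposition. It will be stable under the elimination of variables.

\begin{definition}
A \emph{system} consists of the following data, depending on $\eps$: a non-zero subspace $V$ of a fixed coordinate space $\R^{S}$, with $S\subset\{1,\dots,n\}$, and polynomials $Q=(Q_{1},\dots,Q_{r})$ on $\R^{S}$, with $r<n$. The $Q_{i}$ have degree at most $d$ and norm $O(1)$, and they carry weights $d_{i}\ge2$. We require that, for each fixed $R$,
\begin{equation}\label{eq:system}
\vol_{V}\{v\in V:|v|\le R,\ |H(Q(v))|\le\delta\|H\|\}\lesssim\eps^{-c}(\delta^{1/e}+\eps),
\end{equation}
uniformly in $\delta>0$, in $1\le e\le d$, and in non-zero polynomials $H$ on $\R^{r}$ of degree at most $e$.
\end{definition}

Given a system, we use orthonormal coordinates $x=(u,v)$ adapted to $V^{\perp}\oplus V$. For $k\le d$, let $\A_{k}$ be the space of polynomials
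\begin{equation}\label{eq:Ak}
g=\sum_{\alpha}u^{\alpha}H_{\alpha}(Q),
\end{equation}
where each monomial $y^{\beta}$ of $H_{\alpha}$ satisfies $|\alpha|+\sum_{i}\beta_{i}d_{i}\le k$. In particular $\deg H_{\alpha}\le(k-|\alpha|)/2$, so $H_{\alpha}$ is constant when $|\alpha|\ge k-1$. We also put
\[
\theta_{a}=\sup_{v\in V,\ |v|\le1}|v_{a}|,\qquad\omega(f)=\sup_{v\in V,\ |v|\le1}\|\partial_{v}f\|.
\]
We say that the variable $x_{a}$ is \emph{$\rho$-small} if $\theta_{a}=O(\rho)$. If all the variables of a polynomial $f$ are $\rho$-small, then
\begin{equation}\label{eq:smallder}
\omega(f)\lesssim\rho\|f\|.
\end{equation}
Our goal is to show that every variable is $B\lambda$-small. Since $B\lambda\to0$, this will contradict $V\ne\{0\}$.

\begin{lemma}\label{le:system}
There is a system on $\R^{n}$ for which $\tilde p\in\A_{d}$.
\end{lemma}

\begin{proof}
Let $s$ be the number of $q_{i}$ of degree at most one, and let $V$ be the common kernel of their linear parts. Its codimension is at most $s<n$. Let $Q_{1},\dots,Q_{r}$ be the other $q_{i}$, weighted by their degrees, so that $r=m-s$. The constraint on $h$ gives $\tilde p\in\A_{d}$.

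Fix a cube of side $\eps$ in $\R^{r}$. Let $E$ be the set of $v\in V$ with $|v|\le R$ such that $Q(v)$ lies in this cube. The set $\{u+v:v\in E,\ u\in V^{\perp},\ |u|\le\eps\}$ has Gaussian measure $\gtrsim\eps^{s}\vol_{V}(E)$. The $q_{i}$ have bounded coefficients, and those of degree at most one are constant on $V$. So $(q_{1},\dots,q_{m})$ maps this set into a cube of side $O(\eps)$. Diffuseness now gives
\[
\vol_{V}(E)\lesssim\eps^{r-c}.
\]

To prove \eqref{eq:system}, we may assume that $\delta<1$ and that $H$ is not constant. On the ball of radius $R$, the map $Q$ takes its values in a fixed ball. Cover that ball by a grid of cubes of side $\eps$. A cube that meets $\{|H|\le\delta\|H\|\}$ either is contained in this set, or meets one of the sets $\{H=\pm\delta\|H\|\}$. By \eqref{eq:CW} and \eqref{eq:tube}, there are $O(\eps^{-r}(\delta^{1/e}+\eps))$ such cubes. Summing over them proves \eqref{eq:system}.
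\end{proof}

In the next four lemmas the system is arbitrary. For a polynomial $g$, we write $g^{(i)}$ for its part of degree $i$ in $u$.

\begin{lemma}\label{le:coeff}
In any representation \eqref{eq:Ak} of an element $g\in\A_{d}$, we have
\[
\|H_{\alpha}\|\lesssim B\max_{i\le|\alpha|}\|g^{(i)}\|.
\]
\end{lemma}

\begin{proof}
Let $H\ne0$ have degree at most $e=\lfloor d/2\rfloor$, and let $\delta\|H\|$ be the supremum of $|H(Q)|$ on the unit ball of $V$. By \eqref{eq:system}, $1\lesssim\eps^{-c}\delta^{1/e}+\eps^{1-c}$. Hence $\delta\gtrsim\eps^{ce}$, and so
\[
\|H\|\lesssim\eps^{-cd/2}\,\|H(Q)|_{V}\|.
\]
The coefficient of $u^{\alpha}$ in $g$, which is a polynomial in $v$, equals
\begin{equation}\label{eq:triangular}
H_{\alpha}(Q(0,v))+O\Bigl(\max_{|\beta|<|\alpha|}\|H_{\beta}\|\Bigr).
\end{equation}
Induction on $|\alpha|$ gives the claim with the factor $\eps^{-cd(|\alpha|+1)/2}$, which is at most $B$.
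\end{proof}

\subsubsection{Self-improvement of the accuracy}

\begin{lemma}\label{le:improve}
Let $f$ be a form of degree $k$, with $2\le k\le d$, which may depend on $\eps$. Suppose that all the variables of $f$ are $\rho$-small, with $B\rho\to0$. Then
\[
\omega(f)\lesssim B\dist(f,\A_{k}).
\]
\end{lemma}

\begin{proof}
Write $\omega=\omega(f)$ and $\eta=\dist(f,\A_{k})$. The part $f^{(i)}$ is homogeneous of degree $k-i$ in $v$. By equivalence of seminorms with the same kernel, and by \eqref{eq:smallder} applied to $\partial_{v}f$,
\[
\omega\asymp\sum_{i\le k-1}\|f^{(i)}\|,
\qquad
\sum_{i\le k-2}\|f^{(i)}\|\asymp\sup_{\substack{v,v'\in V\\|v|,|v'|\le1}}\|\partial_{v'}\partial_{v}f\|\lesssim\rho\,\omega.
\]
Choose $g\in\A_{k}$ with $\|f-g\|=\eta$, written as in \eqref{eq:Ak}. Lemma \ref{le:coeff} gives $\|H_{\beta}\|\lesssim B(\rho\omega+\eta)$ for $|\beta|\le k-2$.

Now let $|\alpha|=k-1$, so that $H_{\alpha}$ is constant. By \eqref{eq:triangular}, the coefficient of $u^{\alpha}$ in $g$ is a constant up to $O(B(\rho\omega+\eta))$. The coefficient of $u^{\alpha}$ in $f$ is a linear form in $v$. Comparing the linear terms gives $\|f^{(k-1)}\|\lesssim B(\rho\omega+\eta)$. Altogether $\omega\lesssim B\rho\,\omega+B\eta$, and the first term can be absorbed.
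\end{proof}

\subsubsection{Pure powers and division}

\begin{lemma}\label{le:power}
If $2\le k\le d$ and $\dist(x_{a}^{k},\A_{k})=O(\eta)$, then $x_{a}$ is $\eps^{-c}\eta^{1/k}$-small.
\end{lemma}

\begin{proof}
Otherwise $\tau=\eta^{1/k}/\theta_{a}$ is $o(\eps^{c})$ along a subsequence. Restricting to $V$, we find $H$ of degree at most $\lfloor k/2\rfloor$ such that
\[
(x_{a}/\theta_{a})^{k}=H(Q)+O(\tau^{k})
\]
on the unit ball of $V$. The left-hand side has supremum one in absolute value, so $\|H\|\gtrsim1$.

Put $\sigma=\tau+\eps^{1/2}$. Since $c<1/2$, we have $\sigma=o(\eps^{c})$. The part of the unit ball of $V$ where $|x_{a}|\le\sigma\theta_{a}$ has volume $\gtrsim\sigma$, and $|H(Q)|\lesssim\sigma^{k}\|H\|$ there. By \eqref{eq:system},
\[
\sigma\lesssim\eps^{-c}(\sigma^{2}+\eps)\lesssim\eps^{-c}\sigma^{2}.
\]
This contradicts $\sigma=o(\eps^{c})$.
\end{proof}

\begin{lemma}\label{le:division}
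Let $I\subset S$ be a set of indices of $\rho$-small variables, with $\rho\to0$. Put $S'=S\setminus I$ and write $x=(x_{I},x')$. There are a linear map $L\colon\R^{S'}\to\R^{I}$ and a system on $\R^{S'}$, with associated objects $\A'_{k}$ and $\theta'_{b}$, such that:
\begin{enumerate}
\item[(i)] $\|L\|=O(\rho)$, and each $Lx'$ is the $I$-component of a vector of $V$ of norm $O(|x'|)$;
\item[(ii)] $\theta'_{b}\asymp\theta_{b}$ for $b\in S'$;
\item[(iii)] for $1\le k\le d$, $a\in I$, and every polynomial $f$ of degree at most $d$, the polynomial $f^{T}(x_{I},x')=f(x_{I}+Lx',x')$ satisfies
\[
\dist\bigl(\partial_{a}f^{T}(0,\cdot),\A'_{k-1}\bigr)\lesssim B\bigl(\dist(f,\A_{k})+\|f^{T}(0,\cdot)\|\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V'$ be the projection of $V$ on $\R^{S'}$. On $V$, this projection changes norms by a factor $1+o(1)$. Hence $V=\{(Lv',v'):v'\in V'\}$ for a linear map $L$ of norm $O(\rho)$. Extend $L$ by zero on the orthogonal complement of $V'$. This gives (i) and (ii).

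Put $Q'=Q^{T}(0,\cdot)$, with the same weights as $Q$. For $v'\in V'$ we have $Q'(v')=Q(Lv',v')$. So $(V',Q')$ inherits \eqref{eq:system} and is a system.

Let $g\in\A_{k}$ be closest to $f$. The substitution $g\mapsto g^{T}$ sends a linear form vanishing on $V$ to one vanishing on $\{0\}\times V'$. The latter is a combination of $x_{I}$ and of the coordinates $u'$ of the new system. Therefore
\[
g^{T}=G_{0}(u',Q^{T})+\sum_{a\in I}x_{a}G_{a}(x_{I},u',Q^{T}),
\]
where $G_{0}$ has weighted degree at most $k$, and each $G_{a}$ has weighted degree at most $k-1$. Since $g^{T}(0,\cdot)=G_{0}(u',Q')$, Lemma \ref{le:coeff} in the new system gives $\|G_{0}\|\lesssim B\|g^{T}(0,\cdot)\|$. Finally,
\[
\partial_{a}g^{T}(0,\cdot)=G_{a}(0,u',Q')+O(\|G_{0}\|),
\]
and $G_{a}(0,u',Q')\in\A'_{k-1}$. As $\|f^{T}-g^{T}\|\lesssim\|f-g\|$, this proves (iii).
\end{proof}

\subsubsection{Propagation along a chain}

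\begin{proposition}\label{pr:force}
Let $1\le k\le d$, and consider a system whose variables include those of the forms below.
\begin{enumerate}
\item[(a)] Let $f=\Phi_{k}(I)$. Suppose that $\dist(f,\A_{k})=O(\eta)$ with $\eta\le B^{-2k}$, and that the inputs are $B^{-2k}$-small. Then all the variables of $f$ are $B\eta$-small.
\item[(b)] Suppose that each form of a chain of degree $k$ is at distance $O(\eta)$ from $\A_{k}$, with $B\eta\le B^{-2k}$. Then all the variables of the chain are $B\eta$-small.
\end{enumerate}
\end{proposition}

\begin{proof}
For a given $k$, (b) follows from (a) by treating the forms in order. Indeed, the inputs of each form are created by its predecessors, so they are $B\eta$-small, and hence $B^{-2k}$-small.

We prove (a) by induction on $k$. If $k=1$, then $f$ is a variable. The elements of $\A_{1}$ are constant on $V$, so this variable is $\eta$-small.

Let $k\ge2$. It suffices to show that all the variables of $f$ are $\rho'$-small for some $\rho'$ with $B\rho'\to0$. Lemma \ref{le:improve} then gives $\omega(f)\lesssim B\eta$, and Lemma \ref{le:concise} concludes.

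If $I=\emptyset$, then $f$ is a pure power, and Lemma \ref{le:power} allows $\rho'=\eps^{-c}B^{-2}$.

Otherwise, apply Lemma \ref{le:division} to the inputs, with $\rho=B^{-2k}$. We have $f^{T}=f+O(\rho)$ and $f(0,\cdot)=0$. The polynomials $\partial_{a}f(0,\cdot)$ are the children of $f$. So each child is at distance $O(B\rho)$ from $\A'_{k-1}$. Since $B^{2}\rho=B^{-2(k-1)}$, part (b) in degree $k-1$ applies to the new system. The variables of the children are thus $B^{2}\rho$-small there, and also in the original system by Lemma \ref{le:division}(ii). We may take $\rho'=B^{2}\rho$, because $B^{3-2k}\to0$.
\end{proof}

\subsubsection{Separating the scales}

\begin{proof}[Proof of Theorem \ref{th:diffuse}]
We work in the system of Lemma \ref{le:system}. For $1\le j\le J$, put $P_{j}=\sum_{i<j}\lambda^{i}p_{i}$, and let $S_{j}$ be the set of indices of its variables. Since $\dist(p,\A_{d})=O(\lambda^{J})$, we have
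\begin{equation}\label{eq:Pj}
\dist(P_{j},\A_{d})=O(\lambda^{j}).
\end{equation}
We show by induction that the variables of $P_{j}$ are $B\lambda$-small. The case $j=J$ is the desired contradiction. The case $j=1$ follows from \eqref{eq:Pj} and Proposition \ref{pr:force}(a). Assume the claim for some $j<J$, and put $\rho=B\lambda$.

\smallskip\noindent\emph{Step 1: the earlier scales are negligible.}
Lemma \ref{le:improve} and \eqref{eq:Pj} give $\omega(P_{j})\lesssim B\lambda^{j}$. Apply Lemma \ref{le:division} with $I=S_{j}$. For $|x'|\le1$, let $v\in V$ be a vector of norm $O(1)$ whose $I$-component is $Lx'$. Since $P_{j}$ is a form of degree $d$ in $x_{I}$ alone, for $a\in I$ we have
\[
P_{j}^{T}(0,x')=\frac{\partial_{v}^{d}P_{j}}{d!},
\qquad
\partial_{a}P_{j}^{T}(0,x')=\frac{\partial_{a}\partial_{v}^{d-1}P_{j}}{(d-1)!}.
\]
Because $d\ge3$, both expressions contain at least two derivatives in the direction $v$. By \eqref{eq:smallder}, both are $O(\rho\,\omega(P_{j}))=O(B^{2}\lambda^{j+1})$.

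\smallskip\noindent\emph{Step 2: the new variables are roughly known.}
Let $f=\lambda^{-j}p=\lambda^{-j}P_{j}+p_{j}+O(\lambda)$. Then $\dist(f,\A_{d})=O(\lambda)$. The inputs of $p_{j}$ are exactly the variables indexed by $I$, and $p_{j}^{T}=p_{j}+O(\rho)$. By Step 1,
\[
f^{T}(0,\cdot)=O(B^{2}\lambda),\qquad\partial_{a}f^{T}(0,\cdot)=\partial_{a}p_{j}(0,\cdot)+O(B^{2}\lambda).
\]
Lemma \ref{le:division}(iii) shows that each child of $p_{j}$ is at distance $O(B^{3}\lambda)$ from $\A'_{d-1}$. Since $B^{4}\lambda=B^{4-3d}\le B^{-2(d-1)}$, Proposition \ref{pr:force}(b) applies. With Lemma \ref{le:division}(ii), we conclude that all the variables of $P_{j+1}$ are $B^{4}\lambda$-small in the original system.

\smallskip\noindent\emph{Step 3: the accuracy is restored.}
As $B^{5}\lambda\to0$, Lemma \ref{le:improve} and \eqref{eq:Pj} give $\omega(P_{j+1})\lesssim B\lambda^{j+1}$. For any vector $v$,
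\[
\partial_{v}P_{j+1}=\partial_{v}P_{j}+\lambda^{j}\partial_{v}p_{j}.
\]
The first term has degree $d-1\ge2$ in $x_{I}$, and the second has degree at most one in $x_{I}$. So they share no monomial. The form $p_{j}$ involves all the variables indexed by $S_{j+1}$. By Lemma \ref{le:concise},
\[
\lambda^{j}\max_{a\in S_{j+1}}\theta_{a}\lesssim\lambda^{j}\omega(p_{j})\lesssim\omega(P_{j+1})\lesssim B\lambda^{j+1}.
\]
This completes the induction.
\end{proof}

\section{Examples and applications}

\subsection{Quadratic polynomials}

The restriction $d\ge3$ in Theorem \ref{th:diffuse} is necessary. The following is a standard argument by diagonalization, which we include for comparison. It rests on the product formula for the characteristic function, as does the Gaussian estimate in \cite{HMP1}.

\begin{proposition}\label{pr:quadratic}
For $c,N>0$, we have $M(2,N,c)\le8N/c+6$.
\end{proposition}

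\begin{proof}
Let $\|p\|=1$. After a rotation, $p=b_{0}+\sum_{i}b_{i}x_{i}+\sum_{i}\lambda_{i}(x_{i}^{2}-1)$ with $|\lambda_{1}|\ge|\lambda_{2}|\ge\cdots$. Put $\tau_{j}=(\sum_{i>j}\lambda_{i}^{2})^{1/2}\le1$. Let $j\ge0$ be the first multiple of four such that $\tau_{j}\le\eps^{N}$ or $\tau_{j+4}\ge\eps^{c/2}\tau_{j}$. Then $j\le8N/c+4$.

As components, take the coordinates $x_{i}$ with $i\le j$, and the normalization of $\sum_{i>j}b_{i}x_{i}$ if this form is not zero. They are independent standard Gaussian variables. If $\tau_{j}\le\eps^{N}$, discard the rest of $p$, which has norm $O(\eps^{N})$.

Otherwise, add the component $q=(\sqrt2\tau_{j})^{-1}\sum_{i>j}\lambda_{i}(x_{i}^{2}-1)$. Conditionally on the linear components, $q$ is a Gaussian quadratic polynomial. Its matrix differs from that of $q$ by a matrix of rank at most two. Its eigenvalues $\kappa_{i}$, ordered by decreasing modulus, therefore satisfy
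\[
\delta^{2}:=\sum_{i\ge3}\kappa_{i}^{2}\ge\frac{\tau_{j+4}^{2}}{2\tau_{j}^{2}}\ge\frac{\eps^{c}}{2}.
\]
Group the indices by their residue modulo three. In each group the $\kappa_{i}^{2}$ sum to at least $\delta^{2}/3$. So the conditional characteristic function is bounded in modulus by
\[
\prod_{i}(1+4t^{2}\kappa_{i}^{2})^{-1/4}\le(1+4t^{2}\delta^{2}/3)^{-3/4}.
\]
The conditional density is thus $O(\eps^{-c/2})$. In both cases, the decomposition has size at most $j+2$ and is $(\eps,\eps^{-c})$-diffuse for small $\eps$.
\end{proof}

\subsection{Small subalgebras and regularization over finite fields}

Fix a field $\K$ and an additional variable $z$. In Definition \ref{def:Phi}, replace $y^{k}$ by $z^{k-1}y$. The number of created variables is unchanged. By Lemma \ref{le:count}, the next result implies Theorem \ref{th:C}.

\begin{theorem}\label{th:algebra}
Let $d\ge2$, and let $f_{1},\dots,f_{J}$ be a modified chain of degree $d$. Let $Q_{1},\dots,Q_{m}$ be forms of positive degree satisfying condition (i) or (ii) of Theorem \ref{th:C}. If $z,f_{1},\dots,f_{J}\in\K[Q_{1},\dots,Q_{m}]$, then at least $\nu_{d+1}(J)+1$ of the $Q_{i}$ are linear.
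\end{theorem}

\begin{proof}
Write $\A=\K[Q_{1},\dots,Q_{m}]$. Let $\Lambda$ be the span of the linear $Q_{i}$, which is the part of $\A$ of degree one. Conditions (i) and (ii) are both preserved by an invertible linear change of the linear members. They are also preserved if we remove some linear members and set them to zero in the others. Under either condition, the family satisfies no non-zero polynomial relation of degree at most $d$. For (i), this holds because a regular sequence of forms is algebraically independent. For (ii), it holds because $|\K|>d$.

This gives a division property. Let $I\subset\Lambda$ be a set of variables, and let $f\in\A$ be a form of degree at most $d$ that becomes zero when $x_{I}=0$. Then
\begin{equation}\label{eq:divide}
f=\sum_{x_{a}\in I}x_{a}g_{a},\qquad g_{a}\in\A.
\end{equation}
Indeed, we may assume that the family is $(x_{I},Q')$, and write $f=H(x_{I},Q')$ with $H$ weighted homogeneous. Then $H(0,\cdot)$ is a relation of degree at most $d$ for the family $Q'|_{x_{I}=0}$, so it is zero.

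We claim that, for $k\le d$ and any such family, if $z\in\Lambda$, $I\subset\Lambda$ and $\Phi_{k}(I)\in\A$, then the variables created by $\Phi_{k}(I)$ lie in $\Lambda$. We use induction on $k$.

If $\Phi_{k}(I)=z^{k-1}y$, apply \eqref{eq:divide} $k-1$ times with the single variable $z$. This gives $y\in\A$, so $y\in\Lambda$.

Otherwise, apply \eqref{eq:divide} to $f=\Phi_{k}(I)$, differentiate with respect to $x_{a}$, and set $x_{I}=0$. The child attached to $x_{a}$ equals $g_{a}|_{x_{I}=0}$. So all the children belong to the algebra generated by the reduced family $Q'|_{x_{I}=0}$. Applying the induction hypothesis to them in order, we find that their variables lie in $\Lambda$ modulo the span of $I$. Hence they lie in $\Lambda$, and the claim is proved.

Finally, apply the claim to $f_{1},\dots,f_{J}$ in order. The space $\Lambda$ contains $z$ and all the $\nu_{d+1}(J)$ created variables.
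\end{proof}

\end{document}
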